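\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fst}{\mathrm{first}}
\newcommand{\lst}{\mathrm{last}}

\begin{document}

\title{Every $k$-Bit Similarity Sketch Fails\\ After $O(k^2)$ Adaptive Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many bits are needed to estimate set resemblance when queries may depend on earlier answers. For a fixed pair of sets, {\em $b$-bit minwise hashing} achieves error $\eps$ with $O(1/\eps^2)$ bits. We prove that $Q$ adaptive queries over a universe of size $D$ need $\Theta(\min\{\sqrt{Q}/\eps^2,\,D\})$ bits. The upper bound is attained by 1-bit minwise hashing with bounded noise.

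The lower bound holds for \textbf{\em every} sketch whose estimator keeps no record of earlier queries. The sketch may be nonlinear, and may use a secret key of any length and unlimited computation. One efficient attack turns $O(k^2)$ answers from any $k$-bit sketch into a set that is almost disjoint from the stored set, yet is scored like a near-duplicate. Earlier attacks of this kind relied on linear or mergeable structure. As a consequence, a robust property-preserving hash that separates Hamming distance $d$ from $cd$ must have $\Omega(d/c)$ bits, whatever cryptographic assumptions are made.
\end{abstract}

\section{Introduction}

Comparing a large set with others, after keeping only a few bits of it, is a basic operation in search, storage and content filtering. For nonempty sets $S,T\subseteq\Omega=\{0,1,\dots,D-1\}$, the usual measure of similarity is the \textbf{\em resemblance}
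\[
R(S,T)=\frac{|S\cap T|}{|S\cup T|}.
\]
A system stores a short {\em sketch} of $S$ and uses it to estimate $R(S,T)$ for each set $T$ that arrives later.

The standard guarantees assume that $T$ is independent of the randomness of the sketch. Near-duplicate detection often violates this assumption. Someone who submits a page to a filter can observe the verdict, edit the page, and submit it again. We ask how much storage is needed in that situation, and whether any design, cryptographic or otherwise, can avoid the cost.

\subsection{Minwise Hashing and Adaptive Queries}\label{sec_prior}

Broder's {\em minwise hashing} \cite{Broder} keeps the minimum of $S$ under each of $k$ random permutations $\pi_j$. Li and K\"onig \cite{LK} showed that one bit of each minimum is enough. We use the variant that draws an independent random function $\chi_j:\Omega\to\{0,1\}$ and stores $e_j(S)=\chi_j(\min\pi_j(S))$. Then $\PP(e_j(S)=e_j(T))=(1+R)/2$, and
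\begin{equation}\label{eqn_R1}
\hat R_1=\frac2k\sum_{j=1}^k 1\{e_j(S)=e_j(T)\}-1
\end{equation}
is unbiased with variance $(1-R^2)/k$. Thus $O(1/\eps^2)$ bits give error $\eps$ on one query, and this order is optimal \cite{PSW}.

Adaptive queries are known to break several {\em classes} of sketches. Hardt and Woodruff \cite{HW} attacked linear sketches over the reals, and Gribelyuk et al.\ \cite{G24,G25} attacked linear sketches over the integers. Ahmadian and Cohen \cite{AC} attacked the standard cardinality sketches. Cohen et al.\ \cite{CNSSS} treated union-composable cardinality sketches, and reached $\tilde O(k^2)$ queries for monotone and for linear ones. Ahmadian, Cohen and Stemmer \cite{ACS} reached $\tilde O(k^2)$ queries for linear $\ell_2$ sketches. These proofs use the algebraic structure of the sketch. Related work concerns near neighbor search \cite{KMS,AHKO}, and a separation for general streaming algorithms is known for a specially constructed problem \cite{KMNS}.

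On the positive side, differential privacy lets a sketch answer $Q$ adaptive queries with $\tilde O(\sqrt Q)$ times its usual storage \cite{HKMMS,CSWZZZ}. For Bloom filters, cryptography removes essentially all the cost of adaptivity \cite{NY}. Boyle, LaVigne and Vaikuntanathan \cite{BLV} introduced {\em robust property-preserving hashing} to seek such guarantees for similarity. The known constructions for Hamming distance \cite{BLV,FLS,HLTW} have length that grows at least linearly with the distance threshold. To our knowledge, no earlier result ruled out a sketch of polylogarithmic length that separates resemblance $0.99$ from $0.01$ against all efficient attackers.

\subsection{Our Main Contributions}

We rule out such a sketch, and we find the optimal storage up to a constant factor.

The main result is a single \textbf{\em attack on all sketches} (Theorems \ref{thm_walk} and \ref{thm_fool}). It knows only the length $k$ and sees only the answers. It uses $O(k^2)$ queries and sets of size $O(k)$. For example, suppose a sketch accepts ordinary near-duplicates of the stored set $99\%$ of the time. The attack produces a set that, with probability at least $98\%$, has resemblance below $0.01$ and is accepted.

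A refinement gives the right dependence on the error. Together with a matching estimator (Theorem \ref{thm_upper}), it shows that the optimal storage is $\Theta(\min\{\sqrt Q/\eps^2,D\})$ bits, with no logarithmic gap (Theorem \ref{thm_tradeoff}). It follows that robust property-preserving hashes cannot be much shorter than the known ones (Theorem \ref{thm_pph}).

Our one structural assumption is that the estimator does not remember earlier queries. Several of the attacks cited above do not need it, so in this respect they are incomparable with ours. Section \ref{sec_memory} shows that, for general sketches, it cannot simply be dropped.

\section{The Fundamental Results}

A \textbf{\em $k$-bit scheme} has a random secret key $\omega$ of any length, which is not counted as storage. It maps $S$ and $\omega$ to a sketch $s\in\{0,1\}^k$. It answers a query $T$ with a number $\hat R\in[0,1]$ computed from $\omega$, $s$, the whole of $T$, and fresh random coins. Both maps are arbitrary. Schemes that also sketch $T$ are a special case.

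An {\em attacker} chooses $S$ independently of $\omega$, and then chooses queries one at a time, seeing each answer. The scheme is \textbf{\em $(\eps,Q)$-robust} if, for every attacker who makes at most $Q$ queries, all answers are within $\eps$ of the true resemblance with probability at least $2/3$.

The attack is a random walk on the torus $\TT^n=(\mathbb R/\mathbb Z)^n$, whose points will encode sets. For now, suppose an oracle returns a number in $[0,1]$ for any point we submit. The symbols $\xi,\xi'$ always denote fresh standard Gaussian vectors in $\mathbb R^n$. Fix $\tau>0$, $\beta\in(0,1/2]$ and an integer $m\ge2$. A {\em probe from $y$} is a point
\[
y+\sqrt\tau\,\xi+\sqrt\theta\,\xi',\qquad \theta\ \text{uniform on }[0,\tau],
\]
and $\sqrt\tau\,\xi\in\mathbb R^n$ is its {\em step}. One round of the walk moves from $y_\ell$ to $y_{\ell+1}$ as follows.
\begin{enumerate}
\item Submit a probe from $y_\ell$. If the answer is $A$, keep the step with probability $1-\beta(1-A)$. Repeat until $m$ steps have been kept.
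\item Let $u_\ell$ be $y_\ell$ plus the average of the $m$ kept steps.
\item Let $y_{\ell+1}=u_\ell+\sqrt{\tau/m}\,\xi$.
\end{enumerate}

Below, $W$ stands for everything the oracle knows. Mutual information $I$ and relative entropy $\KL$ are in nats.

\begin{theorem}\label{thm_walk}
Let $y_0$ be uniform on $\TT^n$, and let $W$ be a random variable with $I(W;y_0)\le\kappa$. Suppose the oracle answers each point $z$ using only $W$, $z$ and fresh coins, with mean $F_W(z)$. Let $\Psi_W(y)$ be the mean answer to a probe from $y$. Then, for every $L\ge1$:
\begin{enumerate}
\item[(a)] $\displaystyle \E\,\Psi_W(y_L)\ \ge\ \E\,\Psi_W(y_0)-\beta-\frac{\kappa}{\beta m}$.
\item[(b)] Given any values of $W$ and $y_0$, the law of $y_L$ has relative entropy at most $2\beta m+7\beta L$ with respect to the law of $y_0+\sqrt{2\tau L/m}\,\xi$.
\item[(c)] The $L$ rounds use at most $4mL$ queries, except with probability $e^{-mL/2}$.
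\end{enumerate}
\textbf{Proof}: See Appendix \ref{app_walk}. $\Box$
\end{theorem}

None of these bounds depends on $n$. Take $\tau$ and $\beta$ constant, and take $m$ and $L$ to be large multiples of $\kappa$. Part (a) says that the walk keeps receiving high scores. Part (b) says that it differs from free Brownian motion by only $O(\kappa)$ nats, so it forgets almost all coordinates of $y_0$ once $n\gg\kappa$.

The ingredients have precedents. A round is a step of a proximal sampler \cite{LST}, with $m$ replicas as in \cite{DGR}. Drawing conclusions from the decrease of relative entropy, without any mixing, is in the spirit of \cite{LMRRW}. Random noise levels come from fingerprinting codes \cite{Tardos}, and appear in the attacks of \cite{AC,CNSSS}. Walking inside the accepted region is a familiar heuristic against classifiers \cite{BRB}. What is new here is the pair of guarantees (a) and (b) for an arbitrary oracle.

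Encoding points as sets gives the attack on sketches.

\begin{theorem}\label{thm_fool}
Let $0<\eta<1/2$. There is $C=O(\eta^{-9})$ such that, for all $k\ge1$ and $D\ge Ck$, one attacker achieves the following against every $k$-bit scheme. It makes at most $Ck^2$ queries. Its first and last queries, and their answers, satisfy
\begin{align*}
&\PP\left(R(S,T_\fst)\ge1-\eta\right)\ge1-\eta,\qquad
\PP\left(R(S,T_\lst)\le\eta\right)\ge1-\eta,\\
&\E\,\hat R_\lst\ \ge\ \E\,\hat R_\fst-\eta .
\end{align*}
The query $T_\fst$ is chosen before any answer is seen. The attacker performs $O(D)$ arithmetic operations per query.

\noindent\textbf{Proof}: See Appendix \ref{app_sets}. $\Box$
\end{theorem}

Accept/reject verdicts are the case $\hat R\in\{0,1\}$, so the attack does not need numerical scores.

\subsection{The Robust Estimator}

A small change to (\ref{eqn_R1}) withstands $\Omega(k^2)$ queries. For each query, draw a fresh $Z$ with density
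\[
f(z)=\frac2\eps\cos^2\!\left(\frac{\pi z}{\eps}\right),\qquad |z|\le\eps/2,
\]
and answer $\hat R_1+Z$, clipped to $[0,1]$. The sketch itself is unchanged.

\begin{theorem}\label{thm_upper}
Against any attacker who makes $Q$ queries, the probability that some answer errs by more than $\eps$ is at most $16\pi\sqrt Q/(k\eps^2)$.

\noindent\textbf{Proof}: See Appendix \ref{app_upper}. $\Box$
\end{theorem}

Up to logarithmic factors, this bound follows from known methods \cite{HKMMS,CSWZZZ}. Our short proof uses the stability argument of Bassily et al.\ \cite{BNSSSU}, with bounded noise as in \cite{DK}. We include it to show that the lower bound is tight.

\subsection{The Query-Space Trade-off}

Let $k^*(\eps,Q,D)$ be the least $k$ for which an $(\eps,Q)$-robust $k$-bit scheme exists.

\begin{theorem}\label{thm_tradeoff}
For all $0<\eps\le1/12$, $Q\ge1$ and $D\ge2$,
\begin{equation}\label{eqn_tradeoff}
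k^*(\eps,Q,D)=\Theta\left(\min\left\{\frac{\sqrt Q}{\eps^2},\ D\right\}\right),
\end{equation}
with absolute constants.

\noindent\textbf{Proof}: See Appendix \ref{app_sets}. $\Box$
\end{theorem}

Li and K\"onig measure a scheme by its {\em storage factor}, the number of bits times the squared error. By (\ref{eqn_tradeoff}), adaptivity multiplies the best storage factor by $\Theta(\sqrt Q)$, until it becomes as cheap to store the set itself. In every regime, either 1-bit minwise hashing or the plain bit vector is optimal up to a constant.

\section{Applications}

\subsection{Property-Preserving Hashing}

A property-preserving hash for gap Hamming distance \cite{BLV} consists of a randomly drawn function $h:\{0,1\}^M\to\{0,1\}^k$ and a procedure $\mathrm{Eval}$. Given $h(x)$ and $h(y)$, the procedure should accept if $x$ and $y$ differ in at most $d$ places, and reject if they differ in at least $cd$ places. Robustness means that no efficient attacker finds a misclassified pair. In the weakest adaptive version, $h$ is secret and the attacker can only call the oracle $(x,y)\mapsto\mathrm{Eval}(h(x),h(y))$.

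\begin{theorem}\label{thm_pph}
There is an absolute constant $\gamma>0$ with the following property. Let $c>1$, $M\ge3cd$ and $1\le k\le\gamma d/c$. Then a polynomial-time attacker, making $O(c^2k^2)$ oracle calls, outputs a misclassified pair with probability at least $1/3$, for every such hash.

\noindent\textbf{Proof}: See Appendix \ref{app_sets}. $\Box$
\end{theorem}

The theorem is unconditional, and it applies all the more when $h$ is public. Under standard assumptions, length $d\cdot\mathrm{poly}(\lambda,\log M)$ is achievable, where $\lambda$ is the security parameter \cite{FLS,HLTW}. For constant $c$, the linear dependence on $d$ is therefore necessary. When $d=\Theta(M)$, a robust hash can compress by at most a constant factor, although a non-robust one needs only $O(\log(1/\delta))$ bits for error probability $\delta$.

\subsection{Many Sets}

Joint encoding does not help. Suppose $N$ sets are stored together in $K$ bits, and each query names one of them. For $D\ge2000$, robustness requires $K=\Omega(N\min\{\sqrt Q/\eps^2,D\})$.

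Indeed, for such $D$ the proof of Theorem \ref{thm_tradeoff} uses the sketch length only to bound the information that $W=(\omega,s)$ carries about the attacked set. Draw the $N$ sets independently, attack a uniformly random one, and include its index in $W$. That information is then at most $K/N$.

\section{Discussion: Estimators That Remember Queries}\label{sec_memory}

An estimator that may store whole queries can learn $S$ from them, and then the lower bound fails. The following argument adapts the standard update technique of \cite{HR}.

Let $\varphi(S)=(-1)^{e_1(S)}$, viewed as a unit vector in the space of square-integrable functions of $(\pi_1,\chi_1)$. Then $\langle\varphi(S),\varphi(T)\rangle=R(S,T)$. Store $\lfloor16/\eps^2\rfloor+1$ independent blocks, each with $O(\eps^{-2}\log(Q/\eps))$ minwise bits. The estimator maintains a vector $v$, initially $0$.

On a query $T$, it compares $\langle v,\varphi(T)\rangle$ with the estimate $\hat R_1$ from the current block. If they are within $\eps/2$, it answers $\langle v,\varphi(T)\rangle$. Otherwise it answers $\hat R_1$, adds $\pm(\eps/4)\varphi(T)$ to $v$ in the direction of $\hat R_1$, and retires the block. Answers are clipped to $[0,1]$.

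The queries that a block sees are an initial segment of a sequence independent of that block. By Hoeffding's inequality and a union bound, all block estimates are within $\eps/4$ with probability at least $2/3$. In that event every answer is within $\eps$. Also, each update lowers $\|v-\varphi(S)\|^2$ by at least $\eps^2/16$, so the blocks never run out.

Hence $O(\eps^{-4}\log(Q/\eps))$ sketch bits suffice if the estimator may also keep $O(\eps^{-2})$ earlier queries in full. We leave open the exact trade-off for estimators with a small amount of rewritable memory.

\section{Conclusion}

For a fixed pair of sets, the storage needed to estimate resemblance does not depend on the sizes of the sets. We have shown that no sketch keeps this property against an attacker who may query it without limit, unless its estimator remembers past queries. A $k$-bit sketch supports $\Theta(k^2)$ adaptive queries at constant accuracy, as long as $k$ is below a constant fraction of the universe size. Neither nonlinearity nor cryptography changes this.

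Our attack produces false matches, and its constants have not been optimized. It would be interesting to find an equally general attack that produces missed duplicates.

\appendix
\section{Proof of Theorem \ref{thm_walk}}\label{app_walk}

Fix a value of $W$ and omit it from the notation. For bounded $f$ on $\TT^n$, let $H_tf(y)=\E f(y+\sqrt t\,\xi)$. These operators are symmetric with respect to the uniform measure $\mu$, and $H_tH_{t'}=H_{t+t'}$. Define
\[
h=\frac\tau m,\qquad g=\frac1\tau\int_0^\tau H_\theta F\,d\theta,\qquad w=1-\beta(1-g),\qquad \Phi=H_\tau w .
\]
Then $\Psi=H_\tau g$ and $\Phi=1-\beta(1-\Psi)$. Both $w$ and $\Phi$ take values in $[1-\beta,1]\subseteq[1/2,1]$.

\paragraph{The law of one round.}
Let the current point be $y$. A step $\sqrt\tau\,\xi$ is kept with probability $w(y+\sqrt\tau\,\xi)$. So the kept vectors $\xi_1,\dots,\xi_m$ have joint density
\[
\Phi(y)^{-m}\prod_{j=1}^m w(y+\sqrt\tau\,\xi_j)
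\]
with respect to $m$ independent standard Gaussians. Let $\bar\xi$ be their average, and let $\zeta_j=\xi_j-\bar\xi$. Then $u=y+\sqrt\tau\,\bar\xi$ and $y+\sqrt\tau\,\xi_j=u+\sqrt\tau\,\zeta_j$.

Under the Gaussian measure, $\zeta=(\zeta_1,\dots,\zeta_m)$ is independent of $\bar\xi$, and $\sqrt\tau\,\bar\xi$ has variance $h$ in each coordinate. Define, with $\zeta$ drawn from that measure,
\[
G(u)=\E\prod_{j=1}^m w(u+\sqrt\tau\,\zeta_j).
\]
It follows that
\begin{equation}\label{eqn_law}
\text{given $y$, the point $u$ has density }\ \frac{G(u)}{\Phi(y)^m}\ \text{ with respect to the law of } y+\sqrt h\,\xi .
\end{equation}
In particular, $H_hG=\Phi^m$.

\paragraph{Part (a).}
By (\ref{eqn_law}) and the symmetry of $H_h$, the move from $y$ to $u$ carries the measure $\Phi^m\,d\mu$ to $G\,d\mu$. The move from $u$ to the next point carries $G\,d\mu$ to $H_hG\,d\mu=\Phi^m\,d\mu$. So the probability measure $\nu$ proportional to $\Phi^m\,d\mu$ is invariant.

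Let $p_\ell$ be the law of $y_\ell$ given $W$. By data processing, $\KL(p_L\|\nu)\le\KL(p_0\|\nu)$. After canceling the normalizing constant, this reads
\[
\KL(p_L\|\mu)-m\,\E_{p_L}\ln\Phi\ \le\ \KL(p_0\|\mu)-m\,\E_{p_0}\ln\Phi .
\]
Drop the first term, which is nonnegative, and average over $W$. Since $y_0$ is uniform, the average of $\KL(p_0\|\mu)$ is $I(W;y_0)\le\kappa$. For $0\le x\le1/2$ we have $x\le-\ln(1-x)\le x+x^2$. Applying this with $x=\beta(1-\Psi)$ gives
\[
m\beta\,\E[1-\Psi(y_L)]\ \le\ \kappa+m\beta\,\E[1-\Psi(y_0)]+m\beta^2,
\]
which is (a).

\paragraph{Part (b).}
The main step is the pointwise inequality
\begin{equation}\label{eqn_key}
\ln G-m\,H_h(\ln\Phi)\ \le\ 7\beta .
\end{equation}
We obtain it from three estimates.

{\em First, an upper bound on $G$.} We use the geometric Brascamp--Lieb inequality \cite{Barthe,BCCT} in its Gaussian form. Let $P_j$ be orthogonal projections on a Euclidean space $V$, and let $c_j>0$ satisfy $\sum_jc_jP_j=\mathrm{Id}$. If $\zeta$ is standard Gaussian on $V$ and $f_j\ge0$, then
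\[
\E\prod_jf_j(P_j\zeta)^{c_j}\le\prod_j\left(\E f_j(P_j\zeta)\right)^{c_j}.
\]
Our $\zeta$ is standard Gaussian on $V=\{v\in(\mathbb R^n)^m:\sum_jv_j=0\}$. Let $b_j\in\mathbb R^m$ be the unit vector proportional to the $j$th basis vector minus $(1/m,\dots,1/m)$. Let $P_j$ project onto $b_j\otimes\mathbb R^n$. Then $\sum_jP_j=\frac m{m-1}\mathrm{Id}$ on $V$, so we take $c_j=(m-1)/m$.

The block $\zeta_j$ is a function of $P_j\zeta$, and $\sqrt\tau\,\zeta_j$ has variance $\tau-h$ in each coordinate. Since $w^{m/(m-1)}\le w$, we get
\begin{equation}\label{eqn_est1}
G\le\left(H_{\tau-h}w\right)^{m-1}.
\end{equation}

{\em Second, a lower bound on $H_h(\ln\Phi)$.} For a unit vector $v$,
\[
|\partial_v\Psi(y)|=\tau^{-1/2}\left|\E\left[\left(g(y+\sqrt\tau\,\xi)-\tfrac12\right)\langle\xi,v\rangle\right]\right|\le\frac1{2\sqrt\tau}.
\]
So $\|\nabla\Phi\|\le\beta/(2\sqrt\tau)$. By the Gaussian Poincar\'e inequality, $\Phi(u+\sqrt h\,\xi)$ has variance at most $\beta^2/(4m)$. The second derivative of $\ln$ is at least $-4$ on $[1/2,1]$. Expanding around the mean $H_h\Phi=H_{\tau+h}w$ gives
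\begin{equation}\label{eqn_est2}
H_h(\ln\Phi)\ \ge\ \ln H_{\tau+h}w-\frac{\beta^2}{2m}.
\end{equation}

{\em Third, a comparison of the two smoothings.} This is where the random $\theta$ is needed. We have
\[
H_{2h}g-g=\frac1\tau\left(\int_\tau^{\tau+2h}H_\theta F\,d\theta-\int_0^{2h}H_\theta F\,d\theta\right),
\]
and each integral lies in $[0,2h]$. Hence $|H_{2h}g-g|\le2/m$, and so $|H_{\tau+h}w-H_{\tau-h}w|\le2\beta/m$. Both functions are at least $1/2$, so
\begin{equation}\label{eqn_est3}
\ln H_{\tau-h}w-\ln H_{\tau+h}w\ \le\ \frac{4\beta}m .
\end{equation}

Combining (\ref{eqn_est1})--(\ref{eqn_est3}) with $-\ln(1-\beta)\le2\beta$,
\[
\ln G-mH_h(\ln\Phi)\ \le\ -\ln H_{\tau-h}w+4\beta+\frac{\beta^2}2\ \le\ 7\beta .
\]
This proves (\ref{eqn_key}).

Now fix $y_0$. Compare the path $(u_0,y_1,u_1,\dots,y_L)$ with the free path, all of whose $2L$ increments are Gaussian with variance $h$. By (\ref{eqn_law}), the relative entropy between the two path laws is
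\begin{align*}
\sum_{\ell=0}^{L-1}\E\left[\ln G(u_\ell)-m\ln\Phi(y_\ell)\right]
=\ &\sum_{\ell=0}^{L-1}\E\left[\ln G(u_\ell)-m\ln\Phi(y_{\ell+1})\right]\\
&+m\,\E\left[\ln\Phi(y_L)-\ln\Phi(y_0)\right].
\end{align*}
Given $u_\ell$, the mean of $\ln\Phi(y_{\ell+1})$ is $H_h(\ln\Phi)(u_\ell)$. So each term of the sum on the right is at most $7\beta$, by (\ref{eqn_key}). The last term is at most $2\beta m$. The free path ends at $y_0+\sqrt{2hL}\,\xi$, and (b) follows by data processing.

\paragraph{Part (c).}
Whatever happened earlier, each step is kept with probability at least $1/2$. By Hoeffding's inequality, $4mL$ queries yield fewer than $mL$ kept steps with probability at most $e^{-mL/2}$. $\Box$

\section{Proofs of Theorems \ref{thm_fool}, \ref{thm_tradeoff} and \ref{thm_pph}}\label{app_sets}

\subsection{From the Torus to Strings and Sets}

Cut the circle into $q\ge2$ equal arcs. For $z\in\TT^n$, let $[z]\in\{0,\dots,q-1\}^n$ list the arcs that contain its coordinates. We identify a string $X$ with the set $\{(i-1)q+X_i:1\le i\le n\}$, which lies in $\Omega$ if $qn\le D$. If two strings agree in a fraction $a$ of their positions, their sets have resemblance
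\begin{equation}\label{eqn_Ra}
R=\frac a{2-a},\qquad\text{and}\qquad 2a-1\le R\le a .
\end{equation}

The attack has one more parameter $\rho\in(0,1]$, where either $\rho=1$ or $q=2$.
\begin{enumerate}
\item Store a uniformly random string $X$.
\item Draw the coordinates of $y_0$ independently. With probability $\rho$, coordinate $i$ is uniform in the arc $X_i$. Otherwise it is uniform on the circle.
\item Submit a probe from $y_0$. Run the walk for $L=\lceil m/(2\tau)\rceil$ rounds. Then submit a probe from $y_L$.
\end{enumerate}
A point $z$ is submitted by querying $[z]$. The answer $A\in[0,1]$ is $\hat R$, or a fixed function of it. Let $a_\fst$ and $a_\lst$ be the fractions of positions in which the first and last queries agree with $X$.

The oracle knows $W=(\omega,s)$. Since $\omega$ is independent of $X$, we have $I(W;X)=I(s;X\mid\omega)\le k$.

\begin{lemma}\label{lem_strings}
Suppose $I(W;X)\le k$. Then $I(W;y_0)\le\rho^2k$, and for every $\delta>0$,
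\begin{align}
&\E A_\lst\ \ge\ \E A_\fst-\beta-\frac{\rho^2k}{\beta m},\label{eqn_L1}\\
&\PP\left(a_\fst\le\frac1q+\rho\Big(1-\frac1q-q\sqrt{2\tau}\Big)-\delta\right)\le e^{-2\delta^2n},\label{eqn_L2}\\
&\PP\left(a_\lst\ge\frac{1+10^{-8}\rho}q+\delta\right)\le\frac{2\beta m+7\beta L+1}{2\delta^2n}.\label{eqn_L3}
\end{align}
\end{lemma}

\noindent\textbf{Proof}: The point $y_0$ is uniform on $\TT^n$. For $\rho=1$, the information bound is data processing.

For $q=2$, we use the strong data processing inequality for the binary symmetric channel \cite{AG}, whose short proof we recall. Let $Y=[y_0]$, so that $Y_i=X_i$ with probability $(1+\rho)/2$. Given $Y$, the point $y_0$ is independent of $W$. A bit with bias $x\in[-1,1]$ has relative entropy $\sum_{r\ge1}x^{2r}/(2r(2r-1))$ from a fair bit. Multiplying $x$ by $\rho$ multiplies this by at most $\rho^2$. Therefore
\[
I(W;Y)=\sum_iI(W,Y_{<i};Y_i)\le\rho^2\sum_iI(W,Y_{<i};X_i)\le\rho^2\sum_iI(W,X_{<i};X_i)=\rho^2I(W;X).
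\]
Theorem \ref{thm_walk}(a) now gives (\ref{eqn_L1}).

A uniform point of the circle, moved by a Gaussian of variance at most $2\tau$, leaves its arc with probability at most $q\sqrt{2\tau}$. Given $\theta$, the coordinates of the first probe agree with $X$ independently. So Hoeffding's inequality gives (\ref{eqn_L2}).

For (\ref{eqn_L3}), first replace $y_L$ by the free endpoint $y_0+\sqrt{2\tau L/m}\,\xi$, and call the resulting law $P_0$. The last probe is then $y_0$ plus a Gaussian of variance $t\ge1$. On the circle, this Gaussian has density at most $1+2\sum_{r\ge1}e^{-2\pi^2r^2t}<1+10^{-8}$. So, given $\theta$, the coordinates agree with $X$ independently, each with probability at most $(1+10^{-8}\rho)/q$. The event $\mathcal E$ in (\ref{eqn_L3}) therefore has $P_0(\mathcal E)\le e^{-2\delta^2n}$.

Let $P$ be the true joint law of $X$ and the last probe. The walk depends on $X$ only through $W$ and $y_0$. So Theorem \ref{thm_walk}(b) gives $\KL(P\|P_0)\le2\beta m+7\beta L$. Finally, data processing for the indicator of $\mathcal E$ gives $P(\mathcal E)\ln(1/P_0(\mathcal E))\le\KL(P\|P_0)+\ln2$. $\Box$

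\medskip
To bound the number of queries, we stop the walk after $4mL$ of them. By Theorem \ref{thm_walk}(c), this changes the experiment with probability at most $e^{-mL/2}$.

Exact real arithmetic is not needed. Every probe contains a fresh Gaussian of variance at least $\tau$. So one of its coordinates lies within $\delta$ of an arc boundary with probability $O(nq\delta(1+\tau^{-1/2}))$. Computing with $O(\log(nqmL/\tau))$ bits therefore leaves all queries unchanged, except with an inverse polynomial probability of our choice.

\subsection{Proof of Theorem \ref{thm_fool}}

Take $\rho=1$, $q=\lceil4/\eta\rceil$, $\beta=\eta/4$ and $m=\lceil16k/\eta^2\rceil$. Choose $\tau$ so that $q\sqrt{2\tau}=\eta/4$. Then $\tau=\Theta(\eta^4)$ and $L=O(k/\eta^6)$. Let $A=\hat R$, and let $n$ be a large enough constant times $k/\eta^8$.

By (\ref{eqn_L1}), $\E\hat R_\lst\ge\E\hat R_\fst-\eta/2$. By (\ref{eqn_L2}) with $\delta=\eta/4$, we have $a_\fst>1-\eta/2$ except with probability $e^{-\eta^2n/8}\le\eta$. By (\ref{eqn_L3}) with $\delta=\eta/2$, we have $a_\lst<\eta$ except with probability $O(k/(\eta^7n))\le\eta/2$. The bounds on resemblance follow from (\ref{eqn_Ra}).

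Stopping the walk costs at most $e^{-mL/2}\le\eta/2$ in the two statements about the last query. The attack makes $4mL+2=O(k^2/\eta^8)$ queries at most, and needs $D\ge qn=O(k/\eta^9)$. $\Box$

\subsection{Proof of Theorem \ref{thm_tradeoff}}

The upper bound follows from Theorem \ref{thm_upper} with $k=\lceil151\sqrt Q/\eps^2\rceil$, or by storing $S$ in $D$ bits.

For the lower bound, consider an $(\eps,Q)$-robust $k$-bit scheme. Take $q=2$, $n=\lfloor D/2\rfloor$ and $\rho=12\eps$. Call an agreement {\em high} if it exceeds $1/2+0.3\rho$, and {\em low} if it is below $1/2+0.1\rho$. The function $a/(2-a)$ has slope at least $8/9$ on $[1/2,1]$. So the resemblances at these two thresholds differ by more than $2\eps$. Let $r$ be their midpoint, and let $A=1\{\hat R\ge r\}$. An answer within $\eps$ has $A=1$ on a high query and $A=0$ on a low query.

\paragraph{The adaptive bound.}
Take $\beta=1/20$, $\tau=1/800$ and $m=\lceil400(\rho^2k+1)\rceil$. Then $L=400m$ and $q\sqrt{2\tau}=0.1$. Suppose that
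\begin{equation}\label{eqn_assume}
Q\ge1600m^2+2\qquad\text{and}\qquad\rho^2n\ge10^5m .
\end{equation}
By (\ref{eqn_L2}) with $\delta=0.1\rho$, the first query is high except with probability $e^{-2000m}$. By (\ref{eqn_L3}) with $\delta=0.09\rho$, the last query is low except with probability $141m/(0.0162\rho^2n)<0.09$.

The stopped attack makes at most $Q$ queries, so robustness gives $\E A_\fst>0.66$ and $\E A_\lst<0.43$. But (\ref{eqn_L1}) gives $\E A_\lst\ge\E A_\fst-0.1$, a contradiction. Thus (\ref{eqn_assume}) fails. Since $m\le401(\rho^2k+1)$, we conclude that
\begin{equation}\label{eqn_almost}
\rho^2k+1\ \ge\ 10^{-8}\min\{\sqrt Q,\ \rho^2n\}.
\end{equation}

\paragraph{Removing the additive term.}
Suppose first that $\rho^2n\ge1000$. The string $Y=[y_0]$ is high, and an independent uniform string is low, each except with probability at most $e^{-20}$. Used as single queries, they give values of $\PP(A=1)$ that differ by at least $0.33$. Pinsker's inequality then gives $I(W;Y)\ge2(0.33)^2>1/5$. So $\rho^2k>1/5$ by Lemma \ref{lem_strings}, and (\ref{eqn_almost}) yields
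\[
k\ge\tfrac16\,10^{-8}\min\{\sqrt Q/\rho^2,\ n\}.
\]

If $\rho^2n<1000\le n$, increase $\eps$ until $\rho^2n=1000$. The scheme remains robust, and the last bound gives $k=\Omega(n)$. If $n<1000$, it suffices to note that $k\ge1$, because the scheme must distinguish $S=\{0\}$ from $S=\{1\}$ on the query $T=\{0\}$. $\Box$

\subsection{Proof of Theorem \ref{thm_pph}}

Take $q=2$, $\rho=1$ and $n=\lceil3cd\rceil\le4cd$, and pad all strings with zeros to length $M$. Let $W=(h,h(X))$, and let $A$ be the indicator that $\mathrm{Eval}(h(X),h([z]))$ accepts. Take $\beta=1/20$ and $m=400k$, and choose $\tau$ so that $2\sqrt{2\tau}=1/(8c)$. Then $L=O(c^2k)$ and $n\ge3c^2k/\gamma$.

By (\ref{eqn_L2}) with $\delta=1/(8c)$, the first query is within distance $n/(4c)\le d$ of $X$, except with probability $e^{-n/(32c^2)}\le e^{-3/(32\gamma)}$. By (\ref{eqn_L3}) with $\delta=0.16$, the last query is at distance more than $n/3\ge cd$, except with probability $O(c^2k/n)=O(\gamma)$. By (\ref{eqn_L1}),
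\[
\PP(A_\fst=0)+\PP(A_\lst=1)\ge0.9 .
\]
For small enough $\gamma$, the two misclassification probabilities therefore sum to at least $0.8$, even after the walk is stopped. The attacker outputs $X$ together with one of these two queries, chosen at random. It has made $O(mL)=O(c^2k^2)$ calls. $\Box$

\section{Proof of Theorem \ref{thm_upper}}\label{app_upper}

Fix $S$ and the attacker's coins. We let the attacker see the unclipped answers, which can only help it. Clipping never increases an error. Write $\omega_j=(\pi_j,\chi_j)$.

\paragraph{Stability.}
Replacing one $\omega_j$ changes $\hat R_1$ by at most $2/k$ on every query. The function $\sqrt f$ is absolutely continuous on $\mathbb R$, and $\int((\sqrt f)')^2=\pi^2/\eps^2$. So, for $|\Delta|\le2/k$,
\[
1-\int\sqrt{f(z)f(z-\Delta)}\,dz=\frac12\int\left(\sqrt{f(z)}-\sqrt{f(z-\Delta)}\right)^2dz\le x,\qquad x=\frac{2\pi^2}{k^2\eps^2}.
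\]
We may assume $x<1$, since otherwise the theorem is trivial.

Consider two keys that differ only in $\omega_j$. After any common history, the two laws of the next answer have Hellinger affinity at least $1-x$. By induction on the number of queries, the two transcripts have affinity at least $(1-x)^Q\ge1-Qx$. Their total variation distance is therefore at most
\[
v=\sqrt{2Qx}=\frac{2\pi\sqrt Q}{k\eps}.
\]

\paragraph{Accuracy.}
Let $T$ be the first query whose answer errs by more than $\eps$, and let $\sigma\in\{-1,1\}$ be the sign of that error. If there is no such query, let $\sigma=0$ and $T=S$. Both $T$ and $\sigma$ are functions of the transcript. Define
\[
\psi_j(T)=2\cdot1\{e_j(S)=e_j(T)\}-1-R(S,T)\in[-2,2].
\]
The average of the $\psi_j(T)$ is $\hat R_1-R(S,T)$. The added noise is at most $\eps/2$ in absolute value, so
\[
\frac\eps2\,\PP(\sigma\ne0)\le\frac1k\sum_{j=1}^k\E[\sigma\,\psi_j(T)].
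\]

Fix $j$, and run the interaction with $\omega_j$ replaced by an independent copy, obtaining $(T',\sigma')$. This pair is independent of the original $\omega_j$, which defines $\psi_j$. Hence $\E[\sigma'\psi_j(T')]=0$. Given both keys, the two transcripts are within total variation distance $v$, so $\E[\sigma\psi_j(T)]\le4v$. It follows that $\PP(\sigma\ne0)\le8v/\eps=16\pi\sqrt Q/(k\eps^2)$. $\Box$

\end{document}
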